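# Dynamic Top-Open Range Skyline in External Memory with a Tight Update–Query Tradeoff

Claude

*Autonomous unpublished manuscript*

## Abstract

A *top-open range skyline query* asks for the maximal points among those points of a planar set that fall in a rectangle $[\alpha_1,\alpha_2]\times[\beta,\infty)$. We study this problem under insertions and deletions in external memory, with $n$ points, block size $B$, and $O(n/B)$ blocks of space. The dynamic structure of Kejlberg-Rasmussen, Tao, Tsakalidis, Tsichlas and Yoon (PODS 2013) reports $k$ points at the optimal rate $O(k/B)$ only when searches and updates both cost $O(\log(n/B))$ I/Os. For blocks of at least polylogarithmic size, we prove the following.

- For every $u\ge\log_B n+(\log\log n)^4$, there is a deterministic structure with $O(u)$ amortized I/Os per update and $O(\log_B n+\log_u(n/B)+k/B)$ worst-case I/Os per query.
- This query cost is optimal, for every such $u$, among indivisible linear-size structures.

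In particular, the B-tree bounds, $O(\log_B n+k/B)$ per query and $O(\log_B n)$ per update, are attainable when $B$ is a sufficiently large power of $\log n$. They are unattainable when $\log^{\omega(1)}n\le B\le\sqrt n$.

## 1. Introduction

A point $p$ *dominates* a different point $p'$ if $x_p\ge x_{p'}$ and $y_p\ge y_{p'}$. The *skyline* of a set consists of its undominated points; listed from left to right, their heights decrease. We maintain a set $P$ of $n$ points, with distinct $x$- and distinct $y$-coordinates, under insertions and deletions. A *top-open query* returns the skyline of $P\cap([\alpha_1,\alpha_2]\times[\beta,\infty))$, whose size we denote by $k$.

We work in the external memory model [1], with blocks of $B$ words and a memory of $M$ words. A structure is *linear-size* if it occupies $O(n/B)$ blocks, and *indivisible* if it stores points as atoms. Our structure needs only $M=O(B)$. In upper bounds, every logarithm is taken to be at least 1.

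### 1.1 Motivation

On a static set, a top-open query is as cheap as a range query in a B-tree. The known dynamic structures give up part of this efficiency: they either lose the base $B$ of the logarithm or report fewer than $\Theta(B)$ points per I/O. We determine how much of the loss is necessary.

### 1.2 Previous Results

**Internal memory.** Overmars and van Leeuwen [12] maintain a skyline in $O(\log^2 n)$ time per update. Brodal and Tsakalidis [7] support top-open queries in $O(\log n+k)$ time and updates in $O(\log n)$ time, using linear space.

**External memory.** The closest work is by Kejlberg-Rasmussen et al. [10]. We use their static result.

**Fact** ([10, Theorem 1]). *There is an indivisible linear-size static structure that answers top-open queries in $O(\log_B n+k/B)$ I/Os and can be built in $O(n/B)$ I/Os from points sorted by $x$. This query cost is optimal for linear size.*

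For $0\le\epsilon\le1$, their dynamic structure has query cost $O(\log_{2B^\epsilon}(n/B)+k/B^{1-\epsilon})$ and update cost $O(\log_{2B^\epsilon}(n/B))$, both in the worst case. We know of no published improvement.

### 1.3 Our Results

Theorem 1 gives our structure, Theorem 2 the lower bound, and Corollary 1 the resulting tradeoff. All structures in the table are linear-size. Ours assume $B\ge\log^{c'}n$ for an absolute constant $c'$.

| | query | update | remark |
|---|---|---|---|
| [10], $\epsilon=0$ | $O(\log(n/B)+k/B)$ | $O(\log(n/B))$ | |
| [10], constant $\epsilon>0$ | $O(\log_B n+k/B^{1-\epsilon})$ | $O(\log_B n)$ | |
| new | $O(\log(n/B)+k/B)$ | $O(\log_B n+(\log\log n)^3)$ | |
| new | $O(\log_B n+\log_u(n/B)+k/B)$ | $O(u)$ | optimal; $u\ge\log_B n+(\log\log n)^4$ |
| new | $O(\log_B n+k/B)$ | $O(\log_B n)$ | $B=\log^{O(1)}n$ |

For example, let $B\le n^{1/(\log\log n)^4}$. With $O(\log_B n)$ updates, the optimal query cost is
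$$\Theta\!\left(\log_B n+\frac{\log n}{\log\log_B n}+\frac kB\right).$$

**Limitations.** Our update bounds are amortized, and the lower bound assumes indivisibility. We do not settle blocks smaller than $\log^{c'}n$, or update budgets below $(\log\log n)^4$.

**Techniques.** We keep skyline lists in the manner of [12], but on a priority search tree [11, 4], whose points move between levels in batches as in [6]. The lists are stored as solid paths, an idea taken from Sleator and Tarjan [13]. An update can break the paths on each of the $h$ levels of the tree. The main new ingredient is a rule that leaves $O(1)$ breaks per node unrepaired and, at constant fanout, needs only $O(\log^3h)$ amortized repairs per update. The lower bound is in Yi's dynamic version [14] of the indexability model [9]. Its input resembles the marked ancestor problem [2], and its update schedule follows the chronogram idea [8].

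## 2. Skylines on a Priority Search Tree

In Sections 2–4, $f\ge2$ is an integer, $\Lambda=f\log n$, and $K=\lceil\Lambda^3\rceil$. We assume $B\ge\Lambda^c$ for a sufficiently large absolute constant $c$. We also assume $n\ge B$, since smaller inputs can be scanned.

### 2.1 Skyline Lists

The base tree divides the $x$-axis into half-open *slabs*. Its leaves have level 0 and its root has level $h=O(\log_f(n/B))$. A node has at most $4f$ children, and a leaf slab contains $O(Bf)$ points. We write $\ell(v)$ for the level of $v$ and $\rho_v$ for the right end of its slab.

Each point is kept in exactly one place: the *bucket* $Z(v)$ of a non-root node whose slab contains it, or the *store* of its leaf. For a leaf $v$, let $P(v)$ be its store. For an internal node $v$, let $P(v)$ be the union of $Z(w)\cup P(w)$ over its children $w$. Every node has a *cap* $\theta_v$, equal to $\infty$ at the root. We maintain two invariants.

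- **(I1)** Points of $P(v)$ have $y<\theta_v$, and points of $Z(v)$ have $y\ge\theta_v$.
- **(I2)** For a non-root node, $|Z(v)|=O(K)$, and $Z(v)\ne\emptyset$ unless $\theta_v=-\infty$.

Thus neither $\theta_v$ nor $\rho_v$ decreases towards the root.

The *list* $V(v)$ is the skyline of $P(v)$, ordered from left to right. For a non-root node $v$, define two values:

- $\xi_v$ is the largest abscissa in $Z(v)$, or the left end of the slab if $Z(v)$ is empty.
- $\eta_v$ is the largest height in the buckets of the right siblings of $v$, or $-\infty$ if there is none.

We call $v$ *open* if $\eta_v<\theta_v$, and *blocked* otherwise.

**Lemma 1.** *The list of an internal node is the concatenation, over its children $v$ from left to right, of two runs:*

1. *the* bucket run*, consisting of the skyline points of $Z(v)$ with $y>\eta_v$;*
2. *the* surviving run*, consisting of the points of $V(v)$ with $x>\xi_v$ and $y>\eta_v$.*

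*Proof.* By (I1), a point of $P(v)$ is dominated by a point of $Z(v)$ exactly when it lies to the left of $\xi_v$. By (I1) and (I2), the highest point kept at or below a sibling is in that sibling's bucket. Hence a point is dominated from a right sibling exactly when it is lower than $\eta_v$. ∎

The surviving run is contiguous in $V(v)$, and it is empty if $v$ is blocked. The at most two maximal sublists outside it are the *hidden lists* of $v$. The whole list of the root counts as one hidden list. Each point that occurs in some list belongs to exactly one hidden list.

An *edge* is a pair of consecutive points of some list. The nodes whose lists contain a given edge form an upward path, whose highest node is the *top* of the edge. An edge is *inner* if it lies in a hidden list, and a *border edge* otherwise. A node is the top of at most two border edges, and a blocked node is the top of none.

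### 2.2 The Effect of an Update

Every change to the tree will be made through *steps*. A step at a node $d$ preserves (I1) and (I2) and does one of the following:

- it changes the store of the leaf $d$;
- it changes the buckets and caps of the children of $d$;
- it replaces the subtree of one child by two new subtrees.

A step is *heavy* if it changes a cap or a slab.

Going up from $d$, starting with $d$ itself, let $t$ be the first node that is the root or satisfies $\eta_t\ge\theta_d$ or $\xi_t\ge\rho_d$. All nodes before $t$ on this path are open.

Such a node $v$ is a *$y$-record* if $\eta_v$ is finite and exceeds $\eta_w$ for all earlier nodes $w$ of the path. It is an *$x$-record* if the same holds for $\xi$. The *junction* of a $y$-record $v$ is the edge of its parent's list that enters the point defining $\eta_v$. The junction of an $x$-record $v$ is the edge of that list, if any, that leaves the point defining $\xi_v$.

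**Lemma 2.** *Outside newly built subtrees, a step changes only the lists of the nodes from $d$ to $t$. Every edge of these lists is an edge of $V(d)$, the junction of a record, or a previously existing edge between two points outside $P(d)$.*

*Proof.* Let $w$ be a node from $d$ to $t$, and let $\xi$ and $\eta$ be the maxima of $\xi_v$ and $\eta_v$ over the nodes $v$ before $w$. We claim that $V(w)$ is a concatenation $A\,C\,D$ with these properties:

- $C$ consists of the points of $V(d)$ with $x>\xi$ and $y>\eta$.
- $A$ and $D$ consist of points outside $P(d)$ and do not depend on $P(d)$.
- $A$ ends with the point defining $\xi$, and $D$ begins with the point defining $\eta$. Each is empty if there is no such point.

This is clear for $w=d$. In general, the points of $A$ have $y\ge\theta_d$ and those of $D$ have $x\ge\rho_d$. So for $w\ne t$, the cut at $\eta_w$ in Lemma 1 spares $A$, and the cut at $\xi_w$ spares $D$.

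If $w$ is a $y$-record, the cut at $\eta_w$ removes all of $D$, and the part appended in the parent's list begins with the point defining $\eta_w$. Otherwise this cut spares $C$ and the first point of $D$. The cut at $\xi_w$ is symmetric. The claim therefore holds for the parent. Moreover, an edge between two of the three parts that first appears there is a junction of the record $w$.

Finally, if $t$ is not the root, one of its cuts removes $C$ regardless of $P(d)$. So no higher list changes. ∎

## 3. Lazy Repair of the Lists

A step can have $\Theta(h)$ records, and we cannot afford an I/O for each junction. However, the junction of one record is hidden by the next record on the same side. We let that next node take responsibility for it.

### 3.1 Pages

A *page* is a sequence of at most $2B$ points. Every point occurring in a list has one *current copy* in some page. Each edge is either *solid* or *broken*, subject to the following invariant.

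- **(I3)** A point has at most one solid edge on each side. The current copies of the endpoints of a solid edge are adjacent in one page, or they are the last and first entries of two pages that have at least $B$ entries each and are joined by pointers.

Hence a sublist with $m$ points and $e$ broken edges can be scanned in $O(1+e+m/B)$ I/Os, given the pages of its first point and of the endpoints of its broken edges. Section 4.1 supplies this information.

To *write* a sublist is to copy it to new pages and make its edges solid. We use one page if the sublist has fewer than $B$ points. Otherwise we use joined pages with $B$ to $2B$ entries each.

**Steps.** A step at $d$ writes each bucket run of $V(d)$, or all of $V(d)$ if $d$ is a leaf. If it builds new subtrees, it also writes all their hidden lists and the surviving runs of the two new children. Their border edges are left broken.

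The other edges of $V(d)$ that are not inherited from a child, and the junctions of all records, are declared *new* and broken. An edge that is declared new, or that reappears after an absence, counts as a different edge from before. By Lemma 2, every edge now has a status and (I3) holds.

**Repairs.** To *repair* a broken edge $(p,p')$ of a hidden list $L$, move left from $p$ along $L$. Stop at a broken edge, at the end of $L$, or at the first entry of the second page visited. Move right from $p'$ symmetrically, and write the $O(B)$ points visited.

If a movement stopped at a solid edge of $L$, then it passed through a full page of at least $B$ entries. That edge joins two pages, and we keep it solid by redirecting the pointers.

Every other solid edge outside $L$ that is incident to a copied point becomes broken. We call it *displaced*. A displaced edge is a border edge at this moment, because all inner edges at points of $L$ belong to $L$. A repair takes $O(1)$ I/Os and preserves (I3).

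### 3.2 The Repair Rule

Each non-root node has an *$x$-key* with value $\xi_v$ and a *$y$-key* with value $\eta_v$. A step at $d$ *renews*, that is, destroys and recreates, both keys of every child of $d$. A heavy step also renews the keys of $d$ and its ancestors. During the life of a key, its value is therefore constant, and so are all caps and slabs in the subtree of its node.

A *link* is a pair of keys of the same side, at a node $v$ and a proper ancestor $v'$. We write it as $(v,v')$, and its junction is the junction of $v$ on that side. Some links are *active*, with at most one active link ending at each key. A step at $d$ concludes with three rules.

- **(R1)** Deactivate every link that has lost a key. Also deactivate every link $(v,v')$ that *crosses* $d$, meaning that $v$ is a proper descendant of $d$ and $v'$ is not.
- **(R2)** For every two consecutive records $v,v'$ of the same side, *use* the link $(v,v')$. If it is not active, activate it, replacing any active link that ends at the same key.
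- **(R3)** Repair every broken inner edge that is not the junction of an active link.

By (R1), while $(v,v')$ is active, all nodes from $v$ to $v'$ retain the keys they had at its activation.

**Lemma 3.** *After each step, every node is the top of at most four broken edges, and a blocked node is the top of none. Every edge repaired in the step has its top at a child of $d$, at $d$, or at an ancestor of $d$.*

*Proof.* Let $(v,v')$ be an active $y$-link, activated by a step at $d'$. Then $v'$ is open. Let $p$ be the point defining $\eta_v$. For every $w$ strictly between $v$ and $v'$, we have
$$y_p>\eta_w \quad\text{and}\quad x_p\ge\rho_v\ge\rho_{d'}>\xi_w,$$
whereas $y_p<\eta_{v'}$. Thus $p$ lies in a hidden list of $v'$. If the junction is inner, its top is therefore $v'$. The argument for $x$-links is symmetric.

So a node is the top of at most two broken inner edges, and of none if it is blocked. Adding the border edges proves the first statement.

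An edge needs a repair only if it is new, has just become inner, or has just lost its active link. In each case its top is one of the nodes listed in the second statement. ∎

### 3.3 Counting Activations

Consider a sequence of steps that starts with no active link. Let $N$ be the number of steps plus the number of keys, counting both initial and created keys. Let $\gamma=\lceil\log_2(h+1)\rceil$.

**Lemma 4.** *There are $O(N\gamma^3)$ activations.*

*Proof.* We treat $y$-links. For $x$-links, replace $\eta,\theta$ by $\xi,\rho$.

*Trails.* The *trail* of the $y$-key of $v$ is the path that runs from the root to $v$ and then repeatedly moves to the rightmost child with cap above $\eta_v$. The trail of an $x$-key is the search path of $\xi_v$. A trail is fixed during the life of its key. It has the following property.

> **(T)** Let $w$ be a descendant of $v$ with $\eta_v<\theta_w$. If $\eta_{w'}<\eta_v$ for all $w'$ from $w$ up to but excluding $v$, then $w$ is on the trail of $v$.

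Indeed, each such $w'$ has cap above $\eta_v$. A right sibling with cap above $\eta_v$ would have a nonempty bucket and force $\eta_{w'}>\eta_v$. On the $x$-side, (T) holds because $\xi_{w'}$ lies in the slab of $w'$. In particular, the trail of every record of a step at $d$ passes through $d$.

*Hubs.* The *interval* of a link $(v,v')$ is the smallest set of levels $[i2^j,(i+1)2^j)$ containing $\ell(v)$ and $\ell(v')$. We call $j\le\gamma$ the *scale* of the link. Its *hub* is the node at level $i2^j+2^{j-1}$ on the path from $v$ to $v'$. The hub determines the interval.

A use is *central* if the interval is contained in $[\ell(d),\ell(t))$, and *peripheral* otherwise. A central use is *novel* unless the preceding central use with the same hub exists and used the same link.

**Claim 1.** *There are $O(N\gamma)$ peripheral uses and $O(N\gamma)$ novel uses. Consequently, only $O(N\gamma)$ distinct links are ever used.*

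The links used in one step have distinct intervals, and a peripheral interval contains $\ell(d)$ or $\ell(t)$. So a step has at most $2\gamma$ peripheral uses.

Say that a key *touches* a hub $z$ if its level is in the interval $I$ of $z$ and its trail contains $z$. A key touches at most $\gamma$ hubs. Consider two central uses with hub $z$, and suppose that no key touching $z$ is created or destroyed between them. Every record of either step with level in $I$ touches $z$, so its key exists at both times.

In each step, the last record in $I$ has the largest value among the nodes of the upper half of $I$, namely $z$ and its ancestors with level in $I$. This record is therefore the same in both steps. Its trail contains the starting nodes of both steps, so their paths coincide throughout $I$.

On this common path, the lower end of the link is the node of largest value in the lower half of $I$. Its upper end is the next node with a larger value. Both are again the same in the two steps.

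Thus every novel use can be charged to the creation or destruction of a key touching its hub. The first use of any link is peripheral or novel, which proves Claim 1.

Call an active link *paid* if it was activated by a peripheral use, or if a novel use with its hub has occurred since its activation. At any time a hub has at most one unpaid active link, because between central uses of two different links there is a novel use. By Claim 1, only $O(N\gamma)$ activations ever become paid.

**Claim 2.** *Rule (R1) deactivates $O(N\gamma^2)$ links.*

A key belongs to at most two active links, since an active link leads to the nearest ancestor with a larger value. Lost keys therefore account for $O(N)$ deactivations. Paid links account for $O(N\gamma)$.

It remains to count unpaid crossing links that keep both keys. Fix a step at $d$ and a scale $j$. The links in question all have the same interval $I$, which contains $\ell(d)$. List them as $(v_1,v_1'),\dots,(v_r,v_r')$, with $v'_1,\dots,v'_r$ in ascending order of level. Their hubs $z_1,\dots,z_r$ are distinct nodes of the same level.

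Each $v'_s$ is a record of the present step. To see this, note that the step that activated its link took place at a descendant $d'$ of $d$. The keys from $d$ to $v'_s$ are unchanged since then, and at that time $\theta_{d'}\le\theta_d$ and $\rho_{d'}\le\rho_d$.

Let $s<r$. Since the link was activated from below its hub, $\eta_{v'_s}<\theta_{z_s}$. On the other hand, $\eta_{v'_{s+1}}\ge\theta_{z_s}$. Otherwise (T) would put $z_s$ on the trail of $v'_{s+1}$, which already contains $z_{s+1}$. Hence there are consecutive records $w,w'$ between $v'_s$ and $v'_{s+1}$, inclusive, such that
$$\eta_w<\theta_{z_s}\le\eta_{w'} .$$
The link $(w,w')$ is used in this step. Charge the deactivation to the pair formed by this link and the scale $j$.

The pair determines $I$. It also determines $z_s$, which by (T) is the node at the middle level of $I$ on the trail of $w$. While the keys of $w$ and $w'$ live, we continue to have $\theta_{z_s}\le\eta_{w'}$. Every step below $z_s$ then has $\ell(t)\le\ell(w')\in I$. So there is no further central use with hub $z_s$, and $z_s$ never acquires another unpaid link during that time.

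Each pair is therefore charged once. By Claim 1 there are $O(N\gamma^2)$ pairs. The links with $s=r$ add at most $\gamma$ per step. This proves Claim 2.

*Replacements.* Suppose that (R2) replaces $(v,v')$ by $(\tilde v,v')$. Both $v$ and $d$ lie on the trail of $v'$, and $(v,v')$ does not cross $d$. So $v$ is on the path from $d$ to $v'$. No node strictly between $v$ and $v'$ has a larger value than $v$, so $\tilde v$ is below $v$.

The scale therefore cannot decrease. If it stays the same, then so does the hub, and either the new use is peripheral or the old link is paid. This happens $O(N\gamma)$ times.

At a fixed key, divide the activations into maximal sequences in which each replaces its predecessor at a larger scale. A sequence has length at most $\gamma$. It begins with the first activation at the key, with an activation following a deactivation by (R1), or with a replacement at equal scale. There are thus $O(N\gamma^2)$ sequences. ∎

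### 3.4 Counting Repairs

**Lemma 5.** *There are $O(N\gamma^3)$ repairs.*

*Proof.* Call a broken edge *original* if it has been broken since its creation. Every other broken edge is displaced.

The following original edges number $O(N)$ in total: those created in $V(d)$, the border edges of new subtrees, and the junctions of the last record on each side. The junction of any other record is repaired only after its link is deactivated, and a deactivation releases at most one edge. By Lemma 4, $O(N\gamma^3)$ original edges are repaired.

The junction of an active link is always original. A displaced edge is therefore repaired in the step in which it becomes inner. This can happen in a step at $d$ only if the top of the edge is a child of $d$ before or after the step. Each child has at most two border edges before the step and at most two hidden lists after it. Hence displaced edges are repaired in only $O(\deg d)$ hidden lists per step, and these numbers sum to $O(N)$.

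We next show that, when a displaced edge $e$ leaving $p$ becomes inner, $p$ has no solid edge to its right. The successor of $p$ in $V(v)$ is the highest point of $P(v)$ to its right. So among the existing edges leaving $p$, an inner edge has the highest right endpoint.

Any solid edge $e'$ leaving $p$ must have been made solid by a repair, at or after the displacement of $e$. At that time $e'$ was inner and $e$ existed. Thus $e'$ has the higher right endpoint, and $e$ cannot be inner while $e'$ exists. The symmetric statement holds at the other endpoint of $e$, with "rightmost" in place of "highest".

Now consider the repairs made in one hidden list $L$ during one step. An edge can be displaced only on a side of a point where $L$ has no solid edge. By the preceding argument, this side is an end of $L$ or carries an original broken edge. If $m$ original edges of $L$ are repaired, at most two others remain, so at most $2m+6$ edges are displaced.

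Summing over all lists in which a repair is made gives $O(N\gamma^3)$ displacements. Each causes at most one repair. ∎

## 4. Final Dynamic Top-Open Structure

### 4.1 Locating Pages

We now show how to find the pages and broken edges needed above. A repair moves $O(B)$ points that may belong to many subtrees, so we distribute their new addresses lazily.

**Labels.** The *label* of a point gives its current page, the time that page was written, and the at most two edges by which the page was then joined to others. Every edge carries its creation time. An edge is solid exactly if its endpoints share a page that is younger than the edge, or both labels name the edge. Statuses can thus be computed from labels.

**Probes.** Each $p\in Z(v)$ defines a vertical *probe* at $x_p$. It passes through $v$ and through the descendants of $v$ whose slabs contain $x_p$.

The highest point of $Z(v)$, at height $y$, also defines a horizontal probe. It starts at the rightmost left sibling of $v$ with cap above $y$, if there is one. It then repeatedly descends to the rightmost child with cap above $y$.

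At most $O((K+f)h)$ probes pass through a node. Probes have two further properties.

- If $v$ is open, probes at $\xi_v$ and, if finite, at $\eta_v$ pass through $v$.
- If a probe through $v$ crosses an edge that $V(v)$ inherits from a child $w$, then the probe passes through $w$.

For a horizontal probe at height $y$, the second property holds because $\eta_w<y<\theta_w$. The first follows similarly from (I2). Together they show that a border edge is crossed by a probe at every node whose list contains it.

**Sketches.** The *sketch* of $v$ contains the following parts of $V(v)$, with labels and creation times:

- its first and last points;
- the edge crossed by each probe through $v$;
- for an internal node, its bucket runs and all edges not inherited from a child;
- the edges that were broken when the sketch was last computed.

We recompute a sketch whenever its list or its set of probes changes, or an edge of the list is declared new. In between, an edge can break only by displacement. It is then a border edge, and so it is already in the sketch. Hence *the sketch contains all broken edges of $V(v)$*.

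By Lemma 3, a list has $O(f+h)$ broken edges, even during a step. By Lemma 1 and the properties of probes, the sketch of an internal node can be recomputed from its own previous version and the sketches and buckets of its children. A leaf keeps its entire list, with labels, in a sorted array indexed by a B-tree.

**Tags.** A *tag* at $v$ assigns a label to the points of $V(v)$ in an $x$-interval. It is already reflected in the sketch of $v$, but not below $v$. The tags at a node have disjoint intervals, with newer tags overwriting older ones.

To *push* the tags of $v$, clip them to the surviving run of each child, add them to that child's tags, and relabel its sketch. At a leaf, pushing relabels the array in $O(f)$ I/Os.

A repair in a hidden list of $v$ adds $O(1)$ tags at $v$. It affects no point in the list of a proper ancestor. Thus a sketch has current labels once the tags of its proper ancestors have been pushed, from the root downwards. We always do this before changing anything at or below a node.

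**Headers and walks.** The *header* of a node contains its slab, cap, bucket, incoming active links, sketch and tags, together with $O(f)$ offsets defined in Section 4.2. It has $O(\Lambda^4)$ words.

Cut the tree into bands of $\Theta(\log_f B)$ levels, so that the nodes of each subtree within a band have at most $\sqrt B$ children in total. Store the headers of these children together in $O(1)$ blocks. The headers of a root-to-leaf path and of its children can then be read in $O(\log_B n)$ I/Os. They fit in $O(B)$ words of memory.

A *walk* to a node reads these headers, pushes the tags along the path, recomputes the sketches on the path bottom-up, and writes the headers back. Probes are installed and removed by walks. After a walk or step, we also push the tags of every node having more than $K$ interval endpoints, recursively, in the manner of a buffer tree [3].

**Lemma 6.** *A walk takes $O(\log_B n+f)$ amortized I/Os. A repair whose sketch is in memory takes $O(1)$ amortized I/Os.*

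*Proof.* Only the pushes caused by overflow remain to be counted. Give an endpoint at level $\ell$ potential $\ell+1$. A push moves each endpoint down one level and creates $O(f)$ endpoints by clipping.

An overflow push therefore releases $\Omega(K)$ potential and costs $O(f)$ I/Os. A walk adds $O(fh^2)$ potential, and a repair adds $O(h)$. Since $f^2h^2=O(K)$, each pays for $O(1)$ I/Os. ∎

### 4.2 Queries

**Additional structures.** Each leaf keeps its store in the static structure of the Fact.

For a non-root node $v$, let $S(v)$ be the skyline of the points kept at or below its left siblings. For a blocked left sibling $w$, the set $S(v)\cap V(w)$ is a sublist of $V(w)$ that begins just after $\xi_w$. The *pack* of $v$ stores the first $B$ points of each such sublist, or all of it if shorter, consecutively from left to right. The offsets go in the header of $v$.

A pack occupies $O(f)$ blocks. By Lemma 3, the list of a blocked node has no broken edges. So the packs of all children of one node can be built in $O(f^2)$ I/Os.

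**Decomposition.** Let $w_0,\dots,w_h$ be the path from the leaf containing $\alpha_2$ to the root. Read the headers along this path and along the path to $\alpha_1$, simulating the pushes in memory. Also compute a temporary probe at $\alpha_1$, using one search in a leaf array. This takes $O(\log_B n)$ I/Os.

Let $Y$ be the set of points with $x\le\alpha_2$ in the buckets $Z(w_i)$. By (I1), within $x\le\alpha_2$ these points can be dominated only by one another. Their share of the answer is therefore computed in memory.

Let $x_i^*$ be the largest abscissa of a point of $Y$ in a bucket of level at least $i$, or $-\infty$ if there is none. The answer points in the store of $w_0$ are found by one static query, restricted to $x>x_0^*$.

Now process $i=1,\dots,h$. Let $y_i^*$ be the height of the highest answer point in the slab of $w_{i-1}$, or $-\infty$ if there is none. This value is already known. The answer points kept at or below left siblings of $w_{i-1}$ are exactly the points of $S(w_{i-1})$ that lie in the query rectangle and satisfy $x>x_i^*$ and $y>y_i^*$. They form a contiguous sublist, which we scan from the left until the heights become too small.

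**Scanning one level.** Let $o$ be the rightmost open left sibling of $w_{i-1}$. Since $Z(o)$ contains a point higher than $\eta_o$, no sibling to the right of $o$ influences the cuts of those to its left. Thus $S(w_{i-1})$ consists of three consecutive parts:

1. the prefix of $V(w_i)$ ending with the bucket run of $o$;
2. a sublist of $V(o)$ beginning just after $\xi_o$;
3. bucket points and sublists belonging to the blocked siblings to the right of $o$.

If $o$ does not exist, only part 3 is present.

We scan parts 1 and 2 through their pages. All starting points are in the sketches, because the left boundaries $x_i^*$, $\alpha_1$ and $\xi_o$ are probes.

In part 3 the bucket points are in memory. If the left boundary falls in the slab of a blocked sibling, we scan that one sublist through its pages. We read the following sublists consecutively from the pack. Whenever all $B$ packed points of a sublist are reported, we rescan it through its pages and charge the $O(1)$ overhead to those points.

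**Cost.** A level that reports $k_i$ points and meets $e_i$ broken edges costs $O(1+e_i+k_i/B)$ I/Os. Each broken edge is met once. Its top is a node $w_j$ or one of the at most $h$ nodes $o$. Lemma 3 gives $\sum_i e_i\le8h$, so the query takes $O(\log_B n+h+k/B)$ I/Os.

### 4.3 Updates and Space

**Executing a step.** A step at $d$ has four phases.

1. Install, by walks, the probes or parts of probes that will be needed afterwards.
2. Walk to $d$, make the change, write the fresh pages, recompute the sketches up to the root, and apply (R1)–(R3). By Lemma 3, every edge to be repaired is in a sketch held in memory.
3. Remove the obsolete probes by walks.
4. Rebuild the packs of the children of $d$ and of the children of the parent of $t$. If $d$ is a leaf, also rebuild its static structure.

No other pack changes, because $t$ is the only node from $d$ to $t$ that can be blocked.

**Insertions and deletions.** A point $p$ belongs to the bucket of the highest non-root node $v$ on its search path with $y_p\ge\theta_v$. If there is no such node, it belongs to the store of its leaf.

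Adding or removing it is one step. The step changes no cap, changes $O(1)$ probes, and creates $O(f)$ keys. By Lemmas 5 and 6, its amortized cost is
$$O(\log_B n+f^2+f\gamma^3).$$

**Balancing the buckets.** We keep $|Z(v)|\le5K$, and $|Z(v)|\ge2K$ whenever $\theta_v$ is finite. A violation is corrected by one *move*.

- An overfull bucket sends its lowest $K$ points to the buckets of its children, or to the store if $v$ is a leaf.
- An underfull bucket takes the highest $K$ points of $P(v)$. These lie in the buckets of its children, or in the store. If $|P(v)|\le K$, it takes all of them and its cap becomes $-\infty$.

Except in the last case, the new cap is the lowest height in $Z(v)$. We then correct the children recursively. Each needs at most one move, and (I2) holds throughout.

A move consists of two steps, one at $v$ and one at its parent. The first deletes the moving points and the second inserts them. Their vertical probes stay in place, apart from being added or removed at $v$ itself. Only $O(fh)$ horizontal probes must be rerouted, and $O(f+h)$ keys are created. So a move costs $O(\Lambda^2)$ amortized I/Os.

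To count moves, give $v$ a potential equal to $\ell(v)+1$ times the distance of $|Z(v)|$ from $[3K,4K]$. When $\theta_v=-\infty$, count only the excess above $4K$. An update adds $O(h)$ potential. A move releases at least $K(\ell(v)+1)$ at $v$ and adds at most $K\ell(v)$ at its children. There are thus $O(h/K)$ moves per update, which cost $O(h\Lambda^2/K)=O(1)$ I/Os.

**Balancing the tree.** We use weight balance [5] with partial rebuilding. The entire structure is rebuilt after every $n/2$ updates. The weight of a node is the number of distinct abscissas that have been present in its slab since then; a separate B-tree stores these abscissas.

Put $W_\ell=Bf^{\ell+1}$, and let $h\ge1$ be minimal with $W_h\ge n$ at the last global rebuilding. Non-root nodes of level $\ell$ have weight between $W_\ell/2$ and $2W_\ell$, except for a sole leaf when $n<Bf$. When a node reaches the upper bound, a step at its parent replaces it by two new subtrees of weight $W_\ell$. Their nodes of level $j$ have weight at most $W_j$.

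New buckets receive the highest $3K$ remaining points. If at most $3K$ points remain, the bucket receives all of them and has cap $-\infty$. New buckets therefore have potential zero.

A subtree of weight $W$ is built by sorting, by scans on each level, and by walks that install its probes. This costs $(W/B)\Lambda^{O(1)}$ I/Os, including the charges for its new keys. A split is preceded by $\Omega(W)$ insertions into the slab. All rebuilding thus costs $h\Lambda^{O(1)}/B=O(1)$ I/Os per update.

**Space.** The tree has $O(1+n/(Bf))$ nodes. Its headers, packs and leaf structures occupy $O(n/B)$ blocks. The hidden lists are disjoint, and each has at most two broken edges. By (I3), only $O(n/B)$ pages contain current copies.

After every $\Theta(n/B)$ page writes, traverse the tree, simulating pushes in memory. Scan the hidden lists to mark their pages, and free all unmarked pages. This takes $O(n/B)$ I/Os, or $O(1)$ per page written.

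Since $\gamma=O(\log\log n)$ and $\log_B n=O(\log_f(n/B))$, we have proved:

**Theorem 1.** *There is an absolute constant $c$ with the following property. For every integer $f\ge2$ with $B\ge(f\log n)^c$, there is a deterministic indivisible linear-size structure that answers top-open range skyline queries in*
$$O(\log_f(n/B)+k/B)$$
*worst-case I/Os and supports insertions and deletions in*
$$O(\log_B n+f^2+f(\log\log n)^3)$$
*amortized I/Os. It uses $O(B)$ words of memory.*

## 5. A Query Lower Bound

In the dynamic indexability model [14], a block holds at most $B$ points and the memory holds at most $M$. A query must read blocks that, together with the memory, contain its answer. An update pays for the blocks it writes. All searching is free.

**Theorem 2.** *Let $16\le b\le B\le M\le n$ and $u\ge1$. Suppose that a linear-size structure in this model has amortized update cost $u$ and answers top-open queries in at most $q+k/b$ I/Os. Then*
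$$q\ \ge\ \Omega\!\left(\frac{\log(n/M)}{\log(2uB/b)}\right)-O(1).$$
*This also holds for randomized structures with expected update and query costs.*

*Proof.* Let the structure use at most $\sigma n/B$ blocks, where $\sigma\ge1$ is constant. Set
$$s=\lfloor b/8\rfloor,\qquad g=B/s,\qquad r=\lceil256\sigma ug^2\rceil .$$
Let $L$ be the largest integer with $12Mr^{2L}\le n$. We show that $q\ge L/2-1$, and may assume $L\ge2$.

**The input.** Take a forest of $N_1=\lceil M/s\rceil$ complete $r$-ary trees with $L$ levels. Depth $i$ contains $N_i=N_1r^{i-1}$ nodes. Put $m=\lfloor n/(6sN_L)\rfloor$, so that $m\ge r^L$.

Give each node the open unit square whose lower left corner is its pair of preorder and postorder ranks. In this square place a descending staircase of $ms$ points, divided into $m$ consecutive *pieces* of $s$ points each.

Two further points in the square *select* a piece. One lies above the staircase and immediately to the left of the piece. The other lies to the right of the staircase and immediately below the piece. The skyline of the square then consists of these two points and the selected piece. Changing the selection takes four updates.

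There are at most $6smN_L\le n$ points so far. Pad the input to size $n$ with points far to the right.

For a leaf, consider the query consisting of the half-plane to the left of the right side of its square. The leaf's points dominate those of every earlier node that is not an ancestor. The answer therefore comes from the $L$ nodes on its path. It has size $k=L(s+2)$, so $k/b\le L/4$.

**The operations.** Insert the input and perform $n$ rounds. In round $\tau$, on every depth $i$, node number $\tau\bmod N_i$ selects an independent uniformly random piece. The expected number of blocks written is at most $u(n+4Ln)\le5uLn$.

Query a uniformly random leaf after a uniformly random round $\tau\in(N_L,n]$. There are at least $n/2$ choices of $\tau$. Every node has made a selection during the last $N_L$ rounds.

**Pairs in a block.** For a block $X$ on disk at query time, let $\phi_{X,i}$ be the fraction of the reported piece of depth $i$ that it contains. Put
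$$\omega_X=\sum_i\phi_{X,i},\qquad \pi_X=\sum_{i<j}\phi_{X,i}\phi_{X,j},\qquad \Pi=\sum_X\pi_X .$$
Since $\omega_X^2\le\omega_X+2\pi_X$, we have $\omega_X\le1+2\pi_X$.

A staircase point is reported with probability at most $1/N_1$ over the choice of the leaf. So the memory supplies at most $M/(sN_1)\le1$ piece in expectation. The expected number of blocks read is therefore at least
$$L-1-2\,\mathbb E[\Pi].$$

To bound $\mathbb E[\Pi]$, give weight $1/s^2$ to each pair of staircase points from depths $i<j$ in a block. The pairs in one block have total weight at most $g^2$, and $\Pi$ is the total weight of reported pairs. The query path contains the deeper node of a pair with probability $1/N_j$. There are three cases.

1. *The block was written in the last $N_L$ rounds, and neither node has made a selection since.* For a given write and pair, this holds for at most $N_i$ values of $\tau$. As $N_i/N_j\le1/r$, the contribution is at most $10uLg^2/r$.

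2. *The block was written in the last $N_L$ rounds, and one of the nodes has made a selection since.* Its latest selection hits the relevant piece with probability $1/m$. A write is this recent for at most $N_L$ values of $\tau$. The contribution is at most
$$10uLg^2\,\frac{N_L}{mN_1}\le\frac{10uLg^2}{r}.$$

3. *The block is older.* It is one of the at most $\sigma n/B\le12\sigma mN_L/g$ blocks on disk after round $\tau-N_L$. Both nodes have made independent selections since then. The contribution is at most
$$\frac{12\sigma mN_L}{g}\cdot\frac{g^2}{m^2N_1}\le\frac{12\sigma g}{r}.$$

Altogether, $\mathbb E[\Pi]\le32\sigma uLg^2/r\le L/8$. Hence $q+L/4\ge L-1-L/4$, which gives $q\ge L/2-1$. Finally, $\log r=O(\log(2uB/b))$. ∎

**Corollary 1.** *Let $n\ge B\ge\log^{2c}n$, $M=\Theta(B)$, and $u\ge\log_B n+(\log\log n)^4$. Among indivisible linear-size structures with $O(u)$ amortized I/Os per update and $O(q+k/B)$ I/Os per top-open query, the smallest attainable $q$ is*
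$$\Theta\bigl(\log_B n+\log_u(n/B)\bigr).$$

*Proof.* For the upper bound, apply Theorem 1 with
$$f=\max\{2,\lfloor\min\{u^{1/4},B^{1/(2c)}\}\rfloor\}.$$
Then $f^2+f(\log\log n)^3=O(u)$ and $\log_f(n/B)=O(\log_B n+\log_u(n/B))$.

For the lower bound, the first term is necessary by the Fact. The second is necessary by Theorem 2 with $b=\Theta(B)$. ∎
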